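# A short proof of the faithfulness criterion for Cantor series coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albeverio, Ivanenko, Lebid and Torbin characterized the Cantor series expansions whose cylinders compute the Hausdorff dimension of every subset of $[0,1]$. We prove their theorem in under a page, directly from the definitions. Necessity follows from one explicit test set, obtained by rounding $\sqrt{n_1\cdots n_k}$ up to a power of two. The same method determines exactly how far the cylinder dimension can be from the Hausdorff dimension.

## 1. The theorem

Fix integers $n_k\ge 2$ for $k\ge1$, and put $Q_0=1$ and $Q_k=n_1\cdots n_k$. A *Cantor series* is a sum $\sum_{k\ge1}a_k/Q_k$ with digits $a_k\in\{0,\dots,n_k-1\}$. Prescribing the first $k$ digits gives a *cylinder of rank $k$*. The $Q_k$ choices of these digits correspond, in lexicographic order, to the intervals
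$$[\,j/Q_k,\ (j+1)/Q_k\,],\qquad 0\le j<Q_k .$$
Let $\mathcal A$ be the family of all cylinders.

The *$t$-cost* of a finite or countable family of intervals $I_i$ is $\sum_i|I_i|^t$. For $E\subset[0,1]$, the Hausdorff dimension $\dim_H E$ is the infimum of the $t>0$ for which $E$ has covers of arbitrarily small $t$-cost by nondegenerate subintervals of $[0,1]$. Allowing only cylinders defines $\dim_{\mathcal A}E$. These are the usual definitions, since a cover of small cost consists of short intervals.

Clearly $\dim_H E\le\dim_{\mathcal A}E$. The family $\mathcal A$ is called *faithful* if equality holds for every $E\subset[0,1]$.

**Theorem 1** (Albeverio, Ivanenko, Lebid, Torbin [1]). *The family $\mathcal A$ is faithful if and only if*
$$\lim_{k\to\infty}\frac{\log n_k}{\log (n_1\cdots n_{k-1})}=0. \tag{1}$$

Throughout, we write
$$\lambda=\limsup_{k\to\infty}\frac{\log Q_k}{\log Q_{k-1}}\in[1,\infty].$$
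Since $\log Q_k=\log Q_{k-1}+\log n_k$, condition (1) says exactly that $\lambda=1$.

### Previous proofs

Faithfulness for a constant base goes back to Besicovitch [3] and Billingsley [4]. I know of two proofs of Theorem 1.

The original proof [1], as given in the 2013 preprint, derives sufficiency from two general lemmas on covering families. Most of the work lies in necessity. With $c=\lambda-1$, it takes a subsequence along which the ratio in (1) tends to $c$, thins it to a sparse subsequence, and imposes $a_k\le\sqrt{n_k}$ at those places. It estimates a measure on the resulting set by induction along the sparse subsequence, and then treats the intermediate ranks. The outcome is
$$\dim_H\le \frac{2}{2+c}<\frac{4+c}{4+3c}\le\dim_{\mathcal A}.$$
As written, this computation takes $c$ to be finite.

Nandakumar, Pulari and Akhil S [8, Section 8] gave a second, information-theoretic proof. It uses Kolmogorov complexity relative to oracles and a point-to-set principle for restricted covering families, which they develop in the same paper.

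### What is new

The main contribution is the proof of necessity. We restrict the digits so that, at **every** rank $k$, the number of allowed digit strings is within a factor of two of $\sqrt{Q_k}$. Each of the two dimension bounds then follows from a single estimate.

The construction has no parameters and does not refer to the places where (1) fails. The proof needs no sparse subsequence, no induction, no distinction between kinds of ranks and no algorithmic information theory. It handles finite and infinite $\lambda$ together.

Section 3 adds a sharp quantitative form of the theorem, which I have not found in the literature. It is not needed for Theorem 1.

The other ingredients are known. Our sufficiency proof is the classical comparison of an interval with two grid intervals. The idea of keeping an initial block of about $\sqrt{n_k}$ digits comes from [1]. Sets defined by initial blocks of digits are essentially the partial homogeneous Cantor sets of Feng, Wen and Wu [6]. Our lower bound is the usual mass distribution argument [5, Chapter 4]. Approximating prescribed sequences by a divisibility chain also appears, for another purpose, in Helfter [7, Proposition 4.2]. No result from these works is assumed below.

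## 2. Proof of Theorem 1

### Sufficiency

Suppose $\lambda=1$. Let $E\subset[0,1]$, $t>\dim_H E$ and $p>1$. Then $Q_k\le Q_{k-1}^{\,p}$ for all large $k$.

Every sufficiently short interval $I$ satisfies $1/Q_k\le|I|<1/Q_{k-1}$ for one such $k$. So $I$ is covered by at most two cylinders of rank $k-1$, whose total $pt$-cost is at most
$$2Q_{k-1}^{-pt}\le 2Q_k^{-t}\le 2|I|^t .$$
Applying this to each interval in a cover of $E$ of small $t$-cost gives $\dim_{\mathcal A}E\le pt$. Now let $p\downarrow1$ and $t\downarrow\dim_H E$.

### Necessity

For $k\ge0$, let $M_k$ be the power of two with
$$\sqrt{Q_k}\le M_k<2\sqrt{Q_k}.$$
Then $m_k=M_k/M_{k-1}$ is a positive integer, and $m_k<2\sqrt{n_k}\le n_k+1$. Hence $m_k\le n_k$, and we may define the set of Cantor series
$$T=\Big\{\sum_{k\ge1}\frac{a_k}{Q_k}\ :\ a_k\in\{0,\dots,m_k-1\}\text{ for all }k\Big\}.$$
There are $m_1\cdots m_k=M_k$ allowed strings $(a_1,\dots,a_k)$.

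*Covers by cylinders.* Choose the allowed digits independently and uniformly, and let $x\in T$ be the resulting sum. A cylinder $C$ of rank $k$ meets at most three cylinders of that rank. So the event $x\in C$ leaves at most three possibilities for $(a_1,\dots,a_k)$, and
$$\mathbb P(x\in C)\le 3/M_k\le 3|C|^{1/2}. \tag{2}$$
Summing (2) shows that every cover of $T$ by cylinders has $\tfrac12$-cost at least $\tfrac13$. Thus $\dim_{\mathcal A}T\ge\frac12$.

*Covers by intervals.* Once $a_1,\dots,a_{k-1}$ are fixed, the $m_k$ allowed cylinders of rank $k$ are consecutive. Therefore $T$ is covered by $M_{k-1}<2\sqrt{Q_{k-1}}$ intervals, each of length
$$\frac{m_k}{Q_k}<\frac{2\sqrt{n_k}}{Q_k}=\frac{2}{\sqrt{Q_{k-1}Q_k}}.$$
If $\lambda>1$, there is $p>1$ such that $Q_k\ge Q_{k-1}^{\,p}$ for infinitely many $k$. For those $k$, the $t$-cost of this cover is at most
$$2^{1+t}\,Q_{k-1}^{\,(1-(1+p)t)/2},$$
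which tends to $0$ whenever $t>1/(1+p)$. Hence
$$\dim_H T\le\frac1{1+p}<\frac12\le\dim_{\mathcal A}T,$$
and $\mathcal A$ is not faithful. $\qquad\blacksquare$

**Remark.** The simplification comes from rounding the products $\sqrt{Q_k}$ rather than the factors $\sqrt{n_k}$. If the factors are rounded separately, the errors multiply. Along a run of bases $n_k=2$, for instance, rounding up keeps every digit, while rounding down leaves no choice at all. With $m_k=M_k/M_{k-1}$ the errors telescope.

## 3. The exact size of the failure

The dimension $\dim_{\mathcal A}$ sees only the scales $1/Q_k$, in the manner of the diameter restricted Hausdorff dimensions of Balka and Keleti [2]. The method above shows exactly how much is lost by this restriction.

**Theorem 2.** *For every sequence $(n_k)$ and every $0<s<1$,*
$$\min\{\dim_H E:\ E\subset[0,1],\ \dim_{\mathcal A}E=s\}=\frac{s}{s+\lambda(1-s)},$$
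*where the right side is $0$ if $\lambda=\infty$.*

**Proof.** *Lower bound.* We may assume $\lambda<\infty$. Let $\dim_{\mathcal A}E=s$. Fix $0<t<s$ and $p>\lambda$, and put
$$u=\frac{t}{t+p(1-t)},\qquad\text{so that}\qquad 1-\frac{up(1-t)}{t}=u .$$
The length $r$ of any sufficiently short interval $I$ satisfies $1/Q_k\le r<1/Q_{k-1}$ for some $k$ with $Q_k\le Q_{k-1}^{\,p}$. We claim that $I$ has a cover by cylinders of $t$-cost at most $3r^u$.

If $Q_{k-1}^{-t}\le r^u$, use at most two cylinders of rank $k-1$. Otherwise $Q_{k-1}<r^{-u/t}$, and we use at most $rQ_k+2\le3rQ_k$ cylinders of rank $k$. Their $t$-cost is at most
$$3rQ_k^{1-t}\le 3rQ_{k-1}^{\,p(1-t)}\le 3r^{1-up(1-t)/t}=3r^u .$$
This proves the claim. Consequently $\dim_H E<u$ would imply $\dim_{\mathcal A}E\le t<s$. So $\dim_H E\ge u$, and we let $t\uparrow s$ and $p\downarrow\lambda$.

*Attainment.* Put $M_0=1$, and let $M_k$ be the least multiple of $M_{k-1}$ that is at least $Q_k^s$. Then
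$$Q_k^s\le M_k<2Q_k^s .$$
The upper bound follows by induction. If $M_{k-1}\ge Q_k^s$, then $M_k=M_{k-1}<2Q_{k-1}^s$. Otherwise $M_k<Q_k^s+M_{k-1}<2Q_k^s$. Moreover,
$$m_k:=M_k/M_{k-1}=\lceil Q_k^s/M_{k-1}\rceil\le\lceil n_k^s\rceil\le\min\{n_k,\,2n_k^s\}.$$

Define $T_s$ from these $m_k$ in the same way as $T$. As in (2), a random point of $T_s$ lies in a given cylinder $C$ with probability at most $3|C|^s$, so $\dim_{\mathcal A}T_s\ge s$. The $M_k$ allowed cylinders of rank $k$ cover $T_s$ at $t$-cost at most $2Q_k^{s-t}$, which tends to $0$ for $t>s$. Hence $\dim_{\mathcal A}T_s=s$.

Finally, let $0<p<\lambda$. For infinitely many $k$ we have $Q_k\ge Q_{k-1}^{\,p}$. For each of them, $T_s$ is covered by $M_{k-1}<2Q_{k-1}^s$ intervals of length
$$m_k/Q_k\le 2Q_{k-1}^{-s}Q_k^{-(1-s)}\le 2Q_{k-1}^{-(s+p(1-s))}.$$
Thus $\dim_H T_s\le s/(s+p(1-s))$. Let $p\uparrow\lambda$. $\qquad\blacksquare$

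The last two paragraphs of the proof also apply to the set $T$ of Section 2, with $s=\frac12$. Together with the lower bound, they give, for every sequence $(n_k)$,
$$\dim_{\mathcal A}T=\frac12,\qquad \dim_H T=\frac1{1+\lambda}.$$
In particular, the cylinders compute the Hausdorff dimension of every set if and only if they compute that of the single set $T$.
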